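# A short proof of long-term regularity for 3D gravity water waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng proved that small three-dimensional gravity water waves exist almost globally for Sobolev data, globally for data with an arbitrarily weak power weight, and for long times on large tori. We give one short proof of all four of his theorems, with longer lifespans or weaker hypotheses. It rests on local well-posedness and first-order paradifferential calculus. No weighted norm is propagated and no subprincipal symbol is computed.

## 1. Introduction

Let $\mathbb T_R=(\mathbb R/R\mathbb Z)^2$ for $2\le R<\infty$, and let $\mathbb T_\infty=\mathbb R^2$. The fluid occupies $\{z<h(t,x)\}$, $x\in\mathbb T_R$. Its velocity potential $\Phi$ has trace $\phi$ on the surface, and $\nabla_{x,z}\Phi$ has trace $v=(V,B)$. Put $\zeta=\nabla h$ and $\mathbf n=(-\zeta,1)$. If $f$ is the trace of a harmonic function with square-integrable gradient, $Gf$ denotes the trace of its derivative along $\mathbf n$. The equations are
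$$
h_t=G\phi,\qquad \phi_t=-h-\tfrac12|\nabla\phi|^2+\tfrac12(1+|\zeta|^2)B^2, \tag{1.1}
$$
where $B=(G\phi+\zeta\cdot\nabla\phi)/(1+|\zeta|^2)$ and $V=\nabla\phi-B\zeta$. With $\Lambda=|D|^{1/2}$ and $T_B$ the paraproduct, set
$$
u=h+i\Lambda\phi,\qquad w=h+i\Lambda(\phi-T_Bh).
$$
We consider data satisfying
$$
\|h_0\|_{H^{N+1/2}}+\|\Lambda\phi_0\|_{H^N}\le\varepsilon,\qquad N\ge 11. \tag{1.2}
$$

### Known results

Germain–Masmoudi–Shatah [5] and Wu [13] proved global existence for small localized data. Under (1.2), Zheng [14] obtained solutions with $w\in C([0,T];H^N)$ in four cases.

- **(Za)** $R=\infty$ and $T\approx\exp(c/\varepsilon)$.
- **(Zb)** $1\ll R\le\exp(c/\varepsilon)$ and $T\approx R/(\varepsilon\log R)^2$.
- **(Zc)** $R=T=\infty$, if also $\|\langle x\rangle^\alpha\langle D\rangle^8u_0\|_{L^2}\le\varepsilon$ with $0<\alpha<1$, and $N\ge\max(33/(\alpha-\alpha^2),8/\alpha^2)$.
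- **(Zd)** $\varepsilon^{-3/5}\le R<\infty$ and $T\approx R^{12/11-O(1/N)}\varepsilon^{-6/11+O(1/N)}$, under the weighted hypothesis with $\alpha=2/3$, and $N\ge41$.

Recently Ifrim–Pineau–Tataru [7] proved global existence on $\mathbb R^2$ for data small in a critical Besov space, with no localization. Their theorem is stronger than the Euclidean existence statements here, and we do not reprove it. It requires much new machinery, including layered paradifferential expansions, paratransported symbols and advected interaction Morawetz estimates.

### The theorem

**Theorem.** *Assume (1.2) with $\varepsilon\le c$. In each of the following cases, (1.1) has a unique solution with $w\in C([0,T];H^N)$, and $\|w(t)\|_{H^N}\le C\varepsilon$.*

- **(a)** $R=\infty$ *and* $T=\exp(c/\varepsilon^2)$.
- **(b)** $R\le\exp(c/\varepsilon^2)$ *and* $T=cR/(\varepsilon^2\log R)$.
- **(c)** $R=\infty$, $\|\langle D\rangle^8u_0\|_{L^p}\le\varepsilon$ *for some* $p\in[8/5,2)$, *and $T$ is arbitrary.*
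- **(d)** $R<\infty$, $\|\langle D\rangle^8u_0\|_{L^{8/5}}\le\varepsilon$, *and* $T=cR^{12/11}\varepsilon^{-4/3}$.

*The constants $c,C>0$ depend only on $N$ and, in (c), on $p$.*

Hölder's inequality gives $\|f\|_{L^p}\lesssim\|\langle x\rangle^\alpha f\|_{L^2}$ for $2/(1+\alpha)<p\le2$, uniformly in $R$. Hence (a)–(d) contain (Za)–(Zd).

### What is new

The main contribution is the proof. We keep Zheng's plan of combining a quartic energy inequality with the endpoint Strichartz estimate and its logarithmic loss. Three changes remove most of the work.

1. **Weights are not propagated.** The cubic term is bounded in $L^p$, $p<2$, by the norms that already bound it in $L^2$. One splitting of Duhamel's integral then replaces the weighted analysis of [14, §§7, 8.5, 10].
2. **Only principal symbols are needed.** After the equations are differentiated twice, a crude paralinearization of $G$ suffices. It follows in a few lines from a resolvent formula. This replaces the factorization and parabolic estimates of [14, §§4, 9].
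3. **One Banach algebra norm counts the small factors in the remainders.** The quadratic terms in the energy estimate are never computed, since only their symbol class matters. The resulting inequality has no logarithmic loss.

We use several known ideas: normal forms [10] and their quasilinear versions [2, 6], the vanishing of the quadratic symbols at zero frequency [5], Alinhac's good unknown and the symmetrization of [1, 3, 8], a fixed-point equation for the flattened potential [2], and curvature as an unknown [11].

## 2. Standard tools

Implicit constants are independent of $R$, of time, and of the solution. We write $f_+=f$, $f_-=\bar f$ and $\mathcal D=\partial_t+i\Lambda$. The letter $k$ denotes a dyadic number. Fix a smooth radial $\chi$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $P_{\le k}=\chi(D/k)$, $P_{>k}=1-P_{\le k}$ and $P_k=P_{\le k}-P_{\le k/2}$. We use the Besov spaces $B^s_{p,r}$, with $H^s=B^s_{2,2}$ and $C_*^s=B^s_{\infty,\infty}$. Functions may take values in a Hilbert space, and symbols may be operator-valued.

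**Local theory** ([12]; [1, Theorem 1.2 and Remark 1.4]; [8, Chapter 4]). Let $s>5/2$, $h_0\in H^s$ and $\Lambda\phi_0,v_0\in H^{s-1/2}$. There is a unique local solution for which these quantities are continuous in these spaces. It solves Euler's equations and conserves $\int(h^2+\phi G\phi)$. It continues while these norms stay bounded and the Taylor coefficient $a$, the trace of $-\partial_z(\text{pressure})$, stays above $1/2$. As in [14], we also use this theorem on tori, where its proof is the same.

**Multipliers.** A multiplier $m$ has *order* $d$ if $\|\partial^\beta m(\xi)\|\lesssim_\beta|\xi|^{d-|\beta|}$ for all $\beta$. If $d>0$, dyadic summation shows that $m(D):B^{s+d}_{p,r}\to B^s_{p,r}$ for $1\le p,r\le\infty$. If $d=0$, the same holds for $P_{>1}m(D)$, and $m(D)$ is bounded on $H^s$.

**Paradifferential calculus** ([4, Chapter 2], [9]). Set
$$
T_\sigma=\sum_{k\ge2}(P_{\le k/32}\sigma)(x,D)P_k,\qquad
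|\sigma|_m=\sup_{|\beta|\le9,\ |\xi|\ge1/4}|\xi|^{|\beta|-m}\|\partial_\xi^\beta\sigma(\cdot,\xi)\|_{W^{1,\infty}}.
$$
Another choice of cutoff changes $w$ by a smoother term and does not affect the theorem. For $s>0$ and $1/p=1/p_1+1/p_2$,
$$
\|T_gf\|_{B^s_{p,r}}+\|fg-T_fg\|_{B^s_{p,r}}\lesssim\|f\|_{B^s_{p_1,r}}\|g\|_{L^{p_2}}. \tag{2.1}
$$
For all real $s$,
$$
\begin{gathered}
\|T_\sigma\|_{H^{s+m}\to H^s}+\|T_\sigma^*-T_{\sigma^*}\|_{H^{s+m-1}\to H^s}\lesssim|\sigma|_m,\\
\|T_\sigma T_\rho-T_{\sigma\rho}\|_{H^{s+m+n-1}\to H^s}\lesssim|\sigma|_m|\rho|_n.
\end{gathered}\tag{2.2}
$$
The kernel proof of (2.2) covers tori and operator-valued symbols. At frequency $k$, $T_\sigma$ acts by $\int_{\mathbb R^2}J(x,x')f(x-x')\,dx'$, with $\|J\|+\|\nabla_xJ\|\lesssim|\sigma|_mk^{m+2}\langle kx'\rangle^{-4}$. Freezing the first argument of $J$ in a composition or adjoint gives an error smaller by $1/k$. So does removing the mollification in $x$. One then sums by almost orthogonality.

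**Bilinear multipliers.** Let $Q$ be the bilinear operator with symbol $q(\xi_1,\xi_2)$. Put
$$
\xi_3=\xi_1+\xi_2,\quad \lambda=\max(|\xi_1|,|\xi_2|),\quad \mu=\min(|\xi_1|,|\xi_2|),\quad \nu=\min(\mu,|\xi_3|).
$$
Let $\omega$ be a product of powers of $|\xi_i|,\lambda,\mu,\langle\mu\rangle,\nu$. We write $q\in S(\omega)$ if
$$
\|\partial_{\xi_i}^\alpha\partial_{\xi_j}^\beta q\|\lesssim_{\alpha,\beta}\omega\,\nu^{-|\alpha|}\lambda^{-|\beta|}
$$
whenever $\xi_i$ is a shortest of the three frequencies and $q$ is written in the coordinates $(\xi_i,\xi_j)$, $j\ne i$.

These classes multiply. If $m$ has order $d$, then $m(\xi_i)\in S(|\xi_i|^d)$, and the mean value formula gives
$$
m(\xi_3)-m(\xi_2)\in S(\nu\lambda^{d-1})\quad\text{where }|\xi_1|\le|\xi_2|/2. \tag{2.3}
$$
The symbol $\Theta$ of $(f,g)\mapsto T_fg$ lies in $S(1)$. It is supported in $|\xi_1|\le|\xi_2|/8$, and equals $1$ when $|\xi_1|\le|\xi_2|/64$ and $|\xi_2|\ge2$.

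On a dyadic block, a symbol in $S(\omega)$ is $\omega$ times a rescaled bump function. Its kernel therefore has $L^1$ norm $O(\omega)$, and for $1/p=1/p_1+1/p_2$,
$$
\|P_{k_3}Q(P_{k_1}f,P_{k_2}g)\|_{L^p}\lesssim\omega\,\|P_{k_1}f\|_{L^{p_1}}\|P_{k_2}g\|_{L^{p_2}}. \tag{2.4}
$$

Given signs $\iota_1,\iota_2$, let $\Omega=|\xi_3|^{1/2}-\iota_1|\xi_1|^{1/2}-\iota_2|\xi_2|^{1/2}$, and let $Q^\flat$ have symbol $iq/\Omega$. Then
$$
\mathcal D\,Q^\flat(f_{\iota_1},g_{\iota_2})=-Q(f_{\iota_1},g_{\iota_2})+Q^\flat((\mathcal Df)_{\iota_1},g_{\iota_2})+Q^\flat(f_{\iota_1},(\mathcal Dg)_{\iota_2}). \tag{2.5}
$$

**Lemma 1.** *We have $1/\Omega\in S(\nu^{-1/2})$. If $\iota_2=-$, then $1/\Omega\in S(\lambda^{-1/2})$ where $|\xi_1|\le|\xi_2|/2$.*

*Proof.* Let $r_1\le r_2\le r_3$ be the three lengths. Since $r_3\le r_1+r_2$, we have $\sqrt{r_3}-\sqrt{r_2}\le\frac12\sqrt{r_1}$. If the two longest frequencies enter $\Omega$ with opposite signs, then $|\Omega|\ge\frac12\nu^{1/2}$, and $\Omega\in S(\nu^{1/2})$ by (2.3) and symmetry. Otherwise $|\Omega|\ge\lambda^{1/2}$ and $\Omega\in S(\lambda^{1/2})$. Now differentiate $1/\Omega$. ∎

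## 3. The Dirichlet–Neumann operator and a cubic equation

On a torus the mean $\bar h$ is conserved. Replacing $(h,\phi)$ by $(h-\bar h,\phi+\bar ht)$, we assume it is zero.

In §§3–5 we consider a nonzero solution with
$$
\mathcal E(t):=\|w\|_{H^N}+\|u\|_{H^{N-1/2}}\le\delta\ll1 .
$$
Its pointwise size is measured by
$$
A(t)=\|u(t)\|_X\lesssim\delta,\qquad \|f\|_X=\sup_k\,(k^{-1/8}+k^{13/2})\|P_kf\|_{L^\infty}.
$$
At a fixed time, define for $0\le\ell\le4$
$$
[f]_\ell=\|f\|_{C_*^{6-\ell}}+\frac A\delta\|f\|_{H^{N-\ell}} .
$$
Thus $[h]_0+[u]_{1/2}\lesssim A$. By Sobolev embedding and (2.1),
$$
\|f\|_{W^{1,\infty}}\lesssim[f]_\ell\lesssim\|f\|_{H^{N-\ell}},\qquad [fg]_\ell\lesssim[f]_\ell[g]_\ell .
$$
A multiplier of order $d>0$ raises the index $\ell$ by $d$.

From now on $0\le\theta\le1/4$ and $p=2/(1+\theta)$. Using (2.1) with exponents $2$ and $2/\theta$, and $\|g\|_{L^{2/\theta}}\le\|g\|_{L^2}^\theta\|g\|_{L^\infty}^{1-\theta}$, we get
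$$
\|fg\|_{B^{N-\ell}_{p,2}}\lesssim(\delta/A)^{1+\theta}[f]_\ell[g]_\ell . \tag{3.1}
$$

### A resolvent formula

Flatten the domain by $y=z-h(x)$. Regard vector fields on $\{y<0\}$ as functions of $x$ with values in $L^2((-\infty,0);\mathbb C^3)$. The Dirichlet form becomes $\langle(I+M)\nabla_{x,y}\varphi,\nabla_{x,y}\varphi\rangle$, where
$$
M=M_1+M_2,\qquad M_1=-\begin{pmatrix}0&\zeta\\ \zeta^T&0\end{pmatrix},\qquad M_2=|\zeta|^2e_3e_3^T .
$$

Let $Ef=\nabla_{x,y}e^{y|D|}f$. This is a multiplier of order $1/2$, and $E^*E=|D|$.

Let $\Pi$ be the orthogonal projection onto gradients of functions vanishing at $y=0$, so that $\Pi E=0$. Extend horizontal components oddly in $y$ and the vertical component evenly. Then $\Pi$ becomes the multiplier $\Xi\Xi^T/|\Xi|^2$, with $\Xi=(\xi,\xi_y)$. Hence $\Pi$ is a multiplier of order $0$ in $x$.

Let $F=\nabla_{x,y}\varphi$, where $\varphi$ is the flattened harmonic extension of $f$. Then $F-Ef\in\operatorname{ran}\Pi$ and $\Pi(I+M)F=0$. Also $Gf=E^*(I+M)F$ by Green's formula. Therefore
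$$
(I+\Pi M)F=Ef,\qquad Gf=|D|f+E^*MF. \tag{3.2}
$$
The trace of the vertical derivative of the extension is
$$
Zf=(Gf+\zeta\cdot\nabla f)/(1+|\zeta|^2).
$$

**Lemma 2.** *For $1\le\ell\le3$,*
$$
[F-Ef]_\ell+[Gf-|D|f]_{\ell+1/2}+[Zf-|D|f]_{\ell+1/2}\lesssim A[Ef]_\ell .
$$

*Proof.* Put $F_1=Ef$ and $F_2=-\Pi M_1F_1$. We first show $[F_2]_\ell\lesssim A[F_1]_\ell$. Since $\Pi$ has order $0$, only the $L^\infty$ bound needs proof. The function $h\,\partial_ye^{y|D|}f-e^{y|D|}(h|D|f)$ vanishes at $y=0$ and has Laplacian $-\operatorname{div}(M_1F_1)$. Its gradient is therefore $F_2$:
$$
F_2=(\zeta,0)(F_1\cdot e_3)+h|D|F_1-E(hE^*F_1).
$$
All multipliers here have positive order, so $\|F_2\|_{L^\infty}\lesssim A[F_1]_\ell$.

Next, $F_3=F-F_1-F_2$ solves $(I+\Pi M)F_3=-\Pi(M_2F_1+MF_2)$. The operator $\Pi M$ has norm $O(\delta)$ on $H^{N-\ell}$. Hence
$$
[F_3]_\ell\lesssim\|F_3\|_{H^{N-\ell}}\lesssim(\delta/A)A^2[F_1]_\ell .
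$$
This bounds $F-Ef$. The other two bounds follow from (3.2) and $\nabla f=\nabla|D|^{-1}E^*F_1$. ∎

The weight $k^{-1/8}$ in $X$ makes the low frequencies of $u$ summable, so $[E\phi]_1\lesssim A$. Since $B=Z\phi$ and $w-u=-i\Lambda T_Bh$, we obtain
$$
[B]_{3/2}+[w]_0\lesssim A,\qquad [B-|D|\phi]_{3/2}+[w-u]_{1/2}\lesssim A^2. \tag{3.3}
$$
For $[w]_0$ we used $\|h\|_{C_*^{13/2}}\lesssim A$ and $\|w\|_{H^N}\le\delta$.

Taking $f=\phi$ in (3.2), the system (1.1) reads
$$
\mathcal Du=\mathcal N:=E^*MF+\tfrac i2\Lambda\big((1+|\zeta|^2)B^2-|\nabla\phi|^2\big).
$$
Both $\mathcal N$ and $w-u$ consist of multipliers of order $1/2$ applied to functions with $[\,\cdot\,]_{3/2}\lesssim A^2$. Hence
$$
\|P_kf\|_{L^\infty}\lesssim A\min(k^{1/8},k^{-6}),\quad \|f\|_{H^{N-1/2}}\lesssim\delta\qquad\text{for }f=u,\ w, \tag{3.4}
$$
$$
\|P_kf\|_{L^\infty}\lesssim A^2\min(k^{1/8},k^{-4}),\quad \|f\|_{H^{N-2}}\lesssim A\delta\qquad\text{for }f=\mathcal N,\ w-u. \tag{3.5}
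$$

### The normal form with loss of derivatives

Write $\|f\|_{(\theta)}=\sup_k\langle k\rangle^8\|P_kf\|_{L^p}$. Bernstein's inequality gives $\|f\|_X\lesssim\|f\|_{(0)}$.

**Proposition 3.** *There is a function $u^\sharp$ such that, for $0\le\theta\le1/4$,*
$$
\|u^\sharp-u\|_{(\theta)}\lesssim A^{1-\theta}\delta^{1+\theta},\qquad \|\mathcal Du^\sharp\|_{(\theta)}\lesssim A^{2-\theta}\delta^{1+\theta}.
$$
*In particular, $\|u^\sharp\|_X\approx A$.*

*Proof.* Let $\mathcal N_2=E^*M_1E\phi+\frac i2\Lambda((|D|\phi)^2-|\nabla\phi|^2)$. Then
$$
\mathcal N-\mathcal N_2=E^*\big(M_2E\phi+M(F-E\phi)\big)+\tfrac i2\Lambda\big((B-|D|\phi)(B+|D|\phi)+|\zeta|^2B^2\big).
$$
Each term inside the multipliers is a product $fg$ with $[f]_{3/2}[g]_{3/2}\lesssim A^3$. By (3.1), $\|\mathcal N-\mathcal N_2\|_{(\theta)}\lesssim A^{2-\theta}\delta^{1+\theta}$.

Write $\mathcal N_2=\sum Q(u_{\iota_1},u_{\iota_2})$. The symbols are linear combinations of
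$$
\frac{\xi_2\cdot\xi_3-|\xi_2||\xi_3|}{|\xi_2|^{1/2}}=\frac{(|\xi_3|-|\xi_2|)^2-|\xi_1|^2}{2|\xi_2|^{1/2}}
\quad\text{and}\quad
|\xi_3|^{1/2}\,\frac{|\xi_1||\xi_2|+\xi_1\cdot\xi_2}{|\xi_1|^{1/2}|\xi_2|^{1/2}} .
$$
Both lie in $S(\nu^{1/2}\lambda)$. For the first, use its second expression and (2.3) when $|\xi_1|\le|\xi_2|/2$, and its first expression otherwise. By Lemma 1, each $Q^\flat$ has symbol in $S(\lambda)$.

Set $u^\sharp=u+\sum Q^\flat(u_{\iota_1},u_{\iota_2})$. By (2.5), it remains to estimate $Q^\flat$ on the pairs $(u,u)$, $(\mathcal N,u)$ and $(u,\mathcal N)$. Apply (2.4) with the higher-frequency input in $L^2$:
$$
\|Q^\flat(f,g)\|_{(\theta)}\lesssim\|f\|_{H^9}\sum_k\|P_kg\|_{L^{2/\theta}}+\|g\|_{H^9}\sum_k\|P_kf\|_{L^{2/\theta}} .
$$
By (3.4) and (3.5), the sum over $k$ is $O(A^{1-\theta}\delta^\theta)$ for $u$ and $O(A^{2-\theta}\delta^\theta)$ for $\mathcal N$. Since $N-2\ge9$, the result follows. ∎

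## 4. Paralinearization

We need two classes of functions. All multipliers and bilinear symbols in their definitions are independent of time and of the solution.

For $1/2\le\ell\le3$, write $f\in\mathcal L_\ell$ if
$$
f=f^{\rm lin}+f',\qquad [f']_\ell\lesssim A^2,
$$
where $f^{\rm lin}$ is a finite sum of terms $m(D)w_\pm$ with orders in $[1/2,\ell]$. Then $[f]_\ell\lesssim A$.

The class $\mathcal L_\ell$ increases with $\ell$. It is closed under products, and under power series without constant term. By Lemma 2, the operators $\nabla$, $G$ and $Z$ map $\mathcal L_\ell$ to $\mathcal L_{\ell+1}$ for $\ell\le2$. Since $h=\operatorname{Re}w$, we also have $\zeta\in\mathcal L_1$ and $Zh\in\mathcal L_{3/2}$.

For $0\le\ell\le N$, write $f\in\mathcal R_\ell$ if
$$
f=f^{\rm low}+\sum_{\iota_1,\iota_2}Q_{\iota_1\iota_2}(w_{\iota_1},w_{\iota_2})+f',\qquad \|f'\|_{H^{N-\ell}}\lesssim A^2\delta .
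$$
Here $f^{\rm low}$ is any function with spectrum in a fixed ball $|\xi|\le r$. The symbols are supported in $|\xi_3|\ge1$ and lie in $S(\mu^{1/2}\langle\mu\rangle^{5/2}\lambda^\ell)$. This class also increases with $\ell$. Putting the lower-frequency input in $L^\infty$ in (2.4) gives
$$
\|Q_{\iota_1\iota_2}(w_{\iota_1},w_{\iota_2})\|_{H^{N-\ell}}\lesssim\|w\|_{C_*^6}\|w\|_{H^N}\lesssim A\delta. \tag{4.1}
$$

### Exact identities

Let $D_t=\partial_t+V\cdot\nabla$. Let $\mathbf t_j=(e_j,\zeta_j)$, $j=1,2$, be the tangent vectors, and let $K$ be the trace of the Hessian $\nabla^2_{x,z}\Phi$. Thus $\partial_jv=K\mathbf t_j$. Summing over repeated $j$, set
$$
\eta=\Delta h,\qquad \psi=\mathbf t_j\cdot K\mathbf t_j=\operatorname{div}V+\zeta\cdot\nabla B=\Delta\phi-B\eta .
$$
The derivatives of $\Phi$ used below are harmonic with square-integrable gradient, as one sees by differentiating (3.2). So $G$ and $Z$ compute their normal and vertical derivatives from their traces. In particular, since $\operatorname{tr}K=0$,
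$$
GB=\mathbf n\cdot Ke_3=-\operatorname{div}V. \tag{4.2}
$$
Euler's equations, and the vanishing of the pressure $-\Phi_t-\frac12|\nabla_{x,z}\Phi|^2-z$ on the surface, give
$$
h_t=\mathbf n\cdot v,\qquad D_tv=a\mathbf n-e_3,\qquad a=1+v\cdot Zv-Z\big(h+\tfrac12|v|^2\big). \tag{4.3}
$$

Apply $\Delta$ to the first equation. The chain rule gives $\mathbf n\cdot\Delta v=\mathbf t_j\cdot(GK)\mathbf t_j+\eta\,GB$, where $G$ acts entrywise. Hence
$$
D_t\eta=\mathbf t_j\cdot(GK)\mathbf t_j+\eta\,GB-2\,\partial_j\zeta\cdot\partial_jV. \tag{4.4}
$$
Apply $D_t$ to $\psi=\mathbf t_j\cdot\partial_jv$. Use $D_t\zeta_j=\mathbf n\cdot\partial_jv$, $\mathbf t_j\cdot\mathbf n=0$ and $\mathbf t_j\cdot\partial_j\mathbf n=-\eta$. This gives
$$
D_t\psi+a\eta=(\mathbf n\cdot\partial_jv)\,\partial_jB-\mathbf t_j\cdot(\partial_jV\cdot\nabla)v. \tag{4.5}
$$

**Lemma 4.** *We have $v\in\mathcal L_{1/2}$; $\ K,\psi,a-1\in\mathcal L_{3/2}$; and $\zeta_t,a_t\in\mathcal L_{5/2}$. Moreover $\psi^{\rm lin}=-\Lambda^3\operatorname{Im}w$.*

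*Proof.* The claims for $\psi$ follow from (2.1), (3.3) and
$$
-\Lambda^3\operatorname{Im}w=\Delta(\phi-T_Bh)=\psi+(B\eta-T_B\eta)-2T_{\nabla B}\cdot\nabla h-T_{\Delta B}h .
$$
By (4.2) and (3.3),
$$
(1+G-\zeta\cdot\nabla)B=B-\psi=(1+|D|)\Lambda\operatorname{Im}w+f',\qquad [f']_{3/2}\lesssim A^2 .
$$
For both $\ell=1/2$ and $\ell=3/2$, the operator $1+|D|$ is an isomorphism from the space with norm $[\,\cdot\,]_\ell$ to the space with norm $[\,\cdot\,]_{\ell+1}$. By Lemma 2, the operator on the left differs from it by $O(A)$. The same Neumann series inverts it in both cases, so $[B-\Lambda\operatorname{Im}w]_{1/2}\lesssim A^2$. Thus $B\in\mathcal L_{1/2}$. Then $V\in\mathcal L_{1/2}$ by (2.1) and
$$
V=\nabla(\phi-T_Bh)+T_{\nabla B}h-(B\zeta-T_B\zeta). \tag{4.6}
$$

Next, $Ke_3=Zv$ and $Ke_j=\partial_jv-\zeta_jZv$ lie in $\mathcal L_{3/2}$. By (4.3), so do $a-1$, $h_t$ and $v_t$. In particular $\zeta_t\in\mathcal L_{5/2}$.

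Finally, the time derivative of the harmonic extension of $f$ has trace $f_t-h_tZf$. Therefore
$$
\partial_t(Zf)=Z(f_t-h_tZf)+h_tZ^2f .
$$
Taking $f=v$ and $f=h+\frac12|v|^2$ shows that $a_t\in\mathcal L_{5/2}$. ∎

### Calculus modulo remainders

Put $\mathbf c=(\zeta,V,a-1)\in\mathcal L_{3/2}$, and take $\mathbf c^{\rm lin}$ real. Call $\sigma$ *admissible of order $m$* if $\sigma=P(\mathbf c(x),\xi)$, where $P$ is a fixed function, smooth near $\mathbf c=0$, satisfying $\|\partial_{\mathbf c}^\alpha\partial_\xi^\beta P\|\lesssim|\xi|^{m-|\beta|}$ for $|\xi|\ge1/4$. Taylor's formula gives
$$
\sigma=\sigma^0(\xi)+\mathbf c^{\rm lin}(x)\cdot\sigma^1(\xi)+\sigma',\qquad |\sigma-\sigma^0|_m\lesssim A,\quad |\sigma'|_m\lesssim A^2. \tag{4.7}
$$

**Lemma 5.** *Let $f\in\mathcal L_\ell$ and $g\in\mathcal L_3$. Let $\sigma,\rho$ be admissible of orders $m,n\ge0$. The following hold whenever the indices of $\mathcal R$ lie in $[0,N]$.*

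1. *$fg-T_fg\in\mathcal R_\ell$ and $T_{g\sigma}f\in\mathcal R_{\ell+m}$. In particular $\mathcal L_\ell\cdot\mathcal L_\ell\subset\mathcal R_\ell$.*
2. *$(T_\sigma T_\rho-T_{\sigma\rho})f\in\mathcal R_{\ell+m+n-1}$. If $\sigma$ is real and scalar, $(T_\sigma^*-T_\sigma)T_\rho f$ lies in the same class.*
3. *$T_\sigma\mathcal R_j\subset\mathcal R_{j+m}$.*

*In (1) and (2) one can take $r=8$. Rule (3) at most doubles $r$.*

*Proof.* In (1) and (2) we put the projection $P_{\le4}$ of the expression into the low part. So we may assume $|\xi_3|\ge4$.

(1) Replace $f,g,\sigma$ by $f^{\rm lin},g^{\rm lin},\sigma^0$. By (2.1), (2.2) and (4.7), the error is $O(A^2\delta)$ in the required Sobolev space. What remains is bilinear in $w_\pm$, with cutoff $1-\Theta$ or $\Theta$. In both cases $f$ has frequency $\approx\lambda\gtrsim1$ and $g$ has frequency $\approx\mu$. The multipliers in $f^{\rm lin}$ contribute at most $\lambda^\ell$. Those in $g^{\rm lin}$ have orders in $[1/2,3]$ and contribute at most $\mu^{1/2}\langle\mu\rangle^{5/2}$. The factor $\sigma^0$ contributes $\lambda^m$.

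(2) The term $\rho^0$ contributes only low frequencies to $T_\sigma T_\rho-T_{\sigma\rho}$. In the rest, replace $\sigma,\ \rho-\rho^0,\ f$ by $\sigma^0,\ \mathbf c^{\rm lin}\cdot\rho^1,\ f^{\rm lin}$. By (2.2) the error is $O(A^2\delta)$. We are left with a bilinear operator acting on $(\mathbf c^{\rm lin},f^{\rm lin})$, with symbol
$$
\big(\sigma^0(\xi_3)-\sigma^0(\xi_2)\big)\rho^1(\xi_2)\,\Theta(\xi_1,\xi_2).
$$
For the adjoint, $\sigma^0$ contributes nothing, and the analogous replacements leave
$$
\big(\sigma^1(\xi_3)\Theta(\xi_1,\xi_3)-\sigma^1(\xi_2)\Theta(\xi_1,\xi_2)\big)\rho^0(\xi_2).
$$
Both symbols lie in $S(\mu\lambda^{m+n-1})$ by the mean value formula. The multipliers in $\mathbf c^{\rm lin}$ have order at most $3/2$, so the claim follows.

(3) The operator $T_{\sigma^0}$ multiplies the bilinear symbols by an element of $S(\lambda^m)$. By (4.1) and (4.7), $T_{\sigma-\sigma^0}$ maps the bilinear terms to $O(A^2\delta)$. The remainder $f'$ is handled by (2.2), and the low part by the support of $\Theta$. ∎

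Define the symbol
$$
\kappa=|\xi|+E(\xi)^*M(I+\Pi(\xi)M)^{-1}E(\xi).
$$
It is admissible of order $1$ and depends only on $(\zeta,\xi)$. It is real, because each $M(\Pi(\xi) M)^j$ is self-adjoint. Also $\kappa=|\xi|(1+O(|\zeta|))$. We need nothing else about it.

**Lemma 6.** *If $f\in\mathcal L_{3/2}$, then $Gf-T_\kappa f\in\mathcal R_{3/2}$.*

*Proof.* We have $M\in\mathcal L_1$, and $F\in\mathcal L_2$ by Lemma 2. By (3.2) and Lemma 5,
$$
Ef=F+\Pi MF\equiv F+T_\Pi T_MF\equiv T_{I+\Pi M}F\pmod{\mathcal R_1}.
$$
Apply $T_\rho$, where $\rho=E^*M(I+\Pi M)^{-1}$ is admissible of order $1/2$. This gives
$$
T_{\kappa-|\xi|}f\equiv T_{E^*M}F\equiv E^*MF=Gf-|D|f\pmod{\mathcal R_{3/2}}.\qquad∎
$$

Write $\psi=\sum C_{il}K_{il}$, where $C=\mathbf t_j\mathbf t_j^T$ is a polynomial in $\zeta$. By Lemmas 5 and 6, modulo $\mathcal R_2$,
$$
\sum C_{il}GK_{il}\equiv\sum T_{C_{il}}T_\kappa K_{il}\equiv T_\kappa\sum T_{C_{il}}K_{il}\equiv T_\kappa\psi .
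$$
Lemma 5(1) handles all other terms of (4.4) and (4.5), since $\eta\in\mathcal L_2$ and $\nabla\eta,\nabla\psi\in\mathcal L_3$. We obtain
$$
(\partial_t+T_V\cdot\nabla)\eta-T_\kappa\psi\in\mathcal R_2,\qquad
(\partial_t+T_V\cdot\nabla)\psi+T_a\eta\in\mathcal R_{3/2}. \tag{4.8}
$$

### Symmetrization

Let $m(\xi)=-|\xi|^{N-2}(1-\chi(\xi/k_0))$, with $k_0$ a large constant. Set
$$
\rho_1=m\sqrt a,\qquad \rho_2=m\sqrt\kappa,\qquad W=T_{\rho_1}\eta+iT_{\rho_2}\psi .
$$
By (4.7) and Lemma 4,
$$
W=|D|^NP_{>k_0}w+O_{L^2}(A\delta). \tag{4.9}
$$
Put $\gamma=\sqrt{a\kappa}-|\xi|^{1/2}$, so that $|\gamma|_{1/2}\lesssim A$. Define the symmetric operator
$$
L=\Lambda+\tfrac12\big(T_{V\cdot\xi+\gamma}+T_{V\cdot\xi+\gamma}^*\big).
$$

Since $a_t,\zeta_t\in\mathcal L_3$, Lemma 5(1) gives $T_{\partial_t\rho_1}\eta,\ T_{\partial_t\rho_2}\psi\in\mathcal R_N$. Also $\rho_1\kappa=\sqrt{a\kappa}\,\rho_2$ and $\rho_2a=\sqrt{a\kappa}\,\rho_1$. With $\sigma=V\cdot\xi+\sqrt{a\kappa}$, (4.8) and Lemma 5 therefore give
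$$
\partial_tW\equiv-i\big(T_{\sigma\rho_1}\eta+iT_{\sigma\rho_2}\psi\big)\equiv-iT_\sigma W\equiv-iLW\pmod{\mathcal R_N}.
$$

The radius $r$ of the low part does not depend on $k_0$, while $(\partial_t+iL)W$ has spectrum in $|\xi|\ge k_0/2$. Fix $k_0>4r$ and apply $P_{>k_0/4}$. This removes the low part and leaves
$$
(\partial_t+iL)W=\sum Q(w_{\iota_1},w_{\iota_2})+O_{L^2}(A^2\delta), \tag{4.10}
$$
with symbols in $S(\mu^{1/2}\langle\mu\rangle^{5/2}\lambda^N)$ supported in $|\xi_3|\ge1$.

## 5. The energy inequality

**Proposition 7.** $\displaystyle\mathcal E(t)\lesssim\mathcal E(0)+\delta^2+\delta\int_0^tA(s)^2\,ds$.

*Proof.* We construct $W^\sharp$ with
$$
W^\sharp=W+O_{L^2}(A\delta),\qquad (\partial_t+iL)W^\sharp=O_{L^2}(A^2\delta). \tag{5.1}
$$
Split each symbol in (4.10) using the cutoff $\chi(128\xi_1/|\xi_2|)\big(1-\chi(\xi_2/(2k_0))\big)$, its mirror image, and what remains. Up to exchanging the inputs, there are two kinds of terms.

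*Balanced terms: $\lambda\approx\langle\mu\rangle$.* Since $\nu\ge\min(\mu,1)$, both $Q$ and $Q^\flat$ have symbols in $S(\lambda^{N+3})$. Apply (2.4) with the lower-frequency input in $L^\infty$.

- If both inputs obey (3.4), a dyadic block has $H^1$ norm $\lesssim\lambda^{-3/2}\min(1,\mu^{1/8})A\delta$.
- If one obeys (3.4) and the other (3.5), it has $L^2$ norm $\lesssim\lambda^{-1/2}\min(1,\mu^{1/8})A^2\delta$.

These bounds are summable, because $1\le|\xi_3|\le2\lambda$. Hence we may replace $w$ by $u$ in $Q$. Moreover $Q^\flat(u_{\iota_1},u_{\iota_2})=O_{H^1}(A\delta)$. By (2.5) and $\|L-\Lambda\|_{H^1\to L^2}\lesssim A$,
$$
(\partial_t+iL)Q^\flat(u_{\iota_1},u_{\iota_2})=-Q(w_{\iota_1},w_{\iota_2})+O_{L^2}(A^2\delta).
$$

*Low–high terms: $|\xi_1|\le|\xi_2|/64$ and $|\xi_2|\ge2k_0$.* Let $\tilde Q$ have symbol $q|\xi_2|^{-N}$. By Lemma 1, both $\tilde Q$ and $\tilde Q^\flat$ have symbols in $S(\langle\mu\rangle^3)$. If $\iota_2=-$, the symbol of $\tilde Q^\flat$ also lies in $S(\langle\mu\rangle^3\lambda^{-1/2})$. By (2.4) and almost orthogonality,
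$$
\|\tilde Q(f,g)\|_{L^2}+\|\tilde Q^\flat(f,g)\|_{L^2}\lesssim\|g\|_{L^2}\sum_k\langle k\rangle^3\|P_kf\|_{L^\infty}.
$$
So (3.4), (3.5) and (4.9) give
$$
Q(w_{\iota_1},w_{\iota_2})=\tilde Q(u_{\iota_1},W_{\iota_2})+O_{L^2}(A^2\delta),\qquad \tilde Q^\flat(\mathcal N_{\iota_1},W_{\iota_2})=O_{L^2}(A^2\delta).
$$

Since $\Theta=1$ on the support, $\tilde Q^\flat(u_{\iota_1},\cdot)=T_b$ with $b(x,\xi)=(i\tilde q/\Omega)(D_x,\xi)u_{\iota_1}(x)$. We have
$$
|b|_0\lesssim\sum_k\langle k\rangle^4\|P_ku\|_{L^\infty}\lesssim A,
$$
and likewise $|b|_{-1/2}\lesssim A$ if $\iota_2=-$.

By (2.2), $\partial_t+iL$ equals $\mathcal D+T_V\cdot\nabla+iT_\gamma$ up to an operator of norm $O(A)$ on $L^2$. Thus (4.10) and (4.1) give
$$
\mathcal DW=-T_V\cdot\nabla W-iT_\gamma W+O_{L^2}(A\delta).
$$
The operator $T_V\cdot\nabla$ commutes with conjugation. So (2.5) yields
$$
\begin{aligned}
(\partial_t+iL)T_bW_{\iota_2}={}&-Q(w_{\iota_1},w_{\iota_2})+[T_V\cdot\nabla,T_b]W_{\iota_2}\\
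&+iT_\gamma T_bW_{\iota_2}-T_b(iT_\gamma W)_{\iota_2}+O_{L^2}(A^2\delta).
\end{aligned}
$$
The commutator is $O_{L^2}(A^2\delta)$ by (2.2). If $\iota_2=+$, the two terms containing $\gamma$ form another commutator with the same bound. If $\iota_2=-$, each has that bound separately, since $b$ has order $-1/2$.

Adding all these corrections to $W$ gives (5.1). Since $L$ is symmetric,
$$
\|W^\sharp(t)\|_{L^2}\le\|W^\sharp(0)\|_{L^2}+C\delta\int_0^tA^2 .
$$
To justify this, apply $P_{\le k}$ and let $k\to\infty$. The commutators $[L,P_{\le k}]$ are uniformly bounded on $L^2$ and tend to zero strongly.

By (4.9), this controls $P_{>k_0}w$ in $H^N$. By (3.2), the conserved energy is comparable to $\|u\|_{L^2}^2$, which controls the low frequencies. Finally $\|w-u\|_{H^{N-1/2}}\lesssim\delta^2$ by (3.3). ∎

## 6. Linear estimates

For $\tau\ge1$ put
$$
\Gamma_0(\tau)^2=(1+\tau/R)\log\big(2+\min(\tau,R)\big),\qquad
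\Gamma_\theta(\tau)=\Gamma_0(\tau)^{1-\theta}\big(\tau^{-1/2}(1+\tau/R)^2\big)^\theta .
$$

**Lemma 8.** *For $0\le\theta\le1/4$,*
$$
\|e^{-it\Lambda}f\|_{L^2([0,2\tau];X)}\lesssim\Gamma_0(\tau)\|f\|_{(0)},\qquad
\|e^{-it\Lambda}f\|_{L^2([\tau/2,2\tau];X)}\lesssim\Gamma_\theta(\tau)\|f\|_{(\theta)}.
$$

*Proof.* The Hessian of $|\xi|^{1/2}$ is nondegenerate. Put $s=1+k^{1/2}|t|$. By scaling, stationary phase, and integration by parts for $k|x|\gg s$, the kernel of $e^{-it\Lambda}P_k$ on $\mathbb R^2$ is
$$
O\big(k^2s^{-1}(1+k|x|/s)^{-3}\big).
$$
On a torus only $k\gtrsim1/R$ occurs, and summing over periods costs a factor $(1+k^{-1/2}|t|/R)^2$. Hence, with $m_k=k^{1/2}+k^2$,
$$
\|e^{-it\Lambda}P_k\|_{L^1\to L^\infty}\lesssim m_k\langle t\rangle^{-1}(1+|t|/R)^2. \tag{6.1}
$$

Apply the $TT^*$ argument and Young's inequality on an interval of length $\min(\tau,R)$. Then sum over $O(1+\tau/R)$ such intervals, using unitarity. This bounds $e^{-it\Lambda}P_k:L^2\to L^2([0,2\tau];L^\infty)$ by $Cm_k^{1/2}\Gamma_0(\tau)$.

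Directly from (6.1), the norm from $L^1$ to $L^2([\tau/2,2\tau];L^\infty)$ is $\lesssim m_k\tau^{-1/2}(1+\tau/R)^2$. By interpolation, the norm from $L^p$ to that space is $\lesssim m_k^{(1+\theta)/2}\Gamma_\theta(\tau)$. Finally,
$$
\sum_k(k^{-1/8}+k^{13/2})\,m_k^{(1+\theta)/2}\langle k\rangle^{-8}<\infty.\qquad∎
$$

## 7. Proof of the theorem

By (3.2) and (1.2), $\|B_0\|_{L^\infty}\lesssim\varepsilon$, and hence $\mathcal E(0)\lesssim\varepsilon$. The proof that $v\in\mathcal L_{1/2}$ does not use the evolution, so $v_0\in H^{N-1/2}$. The local theory therefore applies with $s=N$, and (4.6) shows that $w$ is continuous in $H^N$. Uniqueness follows from the local theory with $s=N-1$. By Lemma 4, the solution continues as long as $\mathcal E$ stays small.

Let $\delta=C_0\varepsilon$. Suppose that on $[0,T']$, where $T'\le T$,
$$
\mathcal E\le\delta,\qquad I:=\int_0^{T'}A^2\,dt\le c_0 .
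$$
Fix $C_0$ large and $c_0$ small. For small $\varepsilon$, Proposition 7 improves the first bound to $\mathcal E\le\delta/2$. By continuity, it remains to prove $I\le c_0/2$ when $c$ is small. We use $A\approx\|u^\sharp\|_X$ and
$$
u^\sharp(t)=e^{-it\Lambda}u^\sharp(0)+\int_0^te^{-i(t-s)\Lambda}\mathcal Du^\sharp(s)\,ds. \tag{7.1}
$$

### Cases (a) and (b)

Proposition 3 and Lemma 8 with $\theta=0$, together with Minkowski's inequality, give
$$
I^{1/2}\lesssim\Gamma_0(T)(\delta+\delta I)\lesssim\varepsilon\,\Gamma_0(T).
$$
In both cases $\varepsilon^2\Gamma_0(T)^2\lesssim c$, as required.

### Cases (c) and (d)

Now $\theta=2/p-1\in(0,1/4]$, with $\theta=1/4$ in (d). By the hypothesis and Proposition 3, $\|u^\sharp(0)\|_{(\theta)}\lesssim\delta$. Note that
$$
\Gamma_\theta(\tau)\approx
\begin{cases}
\tau^{-\theta/2}\log^{(1-\theta)/2}(2+\tau),&\tau\le R,\\
\Gamma_\theta(R)\,(\tau/R)^{1/2+\theta},&\tau\ge R.
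\end{cases}\tag{7.2}
$$
Let $\tau$ range over the dyadic numbers in $[1,T]$. Put $J_1=[0,2]$ and $J_\tau=[\tau,2\tau]$ for $\tau\ge2$. All time integrals are restricted to $[0,T']$. Define
$$
Y=\max_\tau\frac{\|A\|_{L^2(J_\tau)}}{\delta\,\Gamma_\theta(\tau)} .
$$
The term $\tau=1$ is $O(1)$. For $\tau\ge2$ and $t\in J_\tau$, split the integral in (7.1) at $s_0=\frac12\min(\tau,R)$.

*Early times.* If $s\le s_0$, then $t-s\in[\tau/2,2\tau]$, so the second estimate of Lemma 8 applies. Proposition 3 and Hölder's inequality in time give
$$
\int_0^{s_0}\|\mathcal Du^\sharp\|_{(\theta)}\,ds\lesssim\delta^{1+\theta}\sum_{\tau'\le R}(\tau')^{\theta/2}\big(\delta Y\Gamma_\theta(\tau')\big)^{2-\theta}\lesssim\delta^3Y^{2-\theta}.
$$
The dyadic sum converges because, by (7.2), the total power of $\tau'$ is $-\theta(1-\theta)/2<0$.

*Late times.* If $s\ge s_0$, use the first estimate of Lemma 8. By (7.2),
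$$
\int_{s_0}^{2\tau}\|\mathcal Du^\sharp\|_{(0)}\,ds\lesssim\delta\int_{s_0}^{2\tau}A^2\,ds\lesssim\delta^3Y^2\Gamma_\theta(\tau)^2 .
$$

Together these give
$$
Y\lesssim1+\delta^2Y^{2-\theta}+\delta^2Y^2\max_\tau\Gamma_0(\tau)\Gamma_\theta(\tau),\qquad
I\le\delta^2Y^2\sum_\tau\Gamma_\theta(\tau)^2. \tag{7.3}
$$
We claim that
$$
\varepsilon^2\max_\tau\Gamma_0(\tau)\Gamma_\theta(\tau)+\varepsilon^2\sum_\tau\Gamma_\theta(\tau)^2\lesssim c. \tag{7.4}
$$
By (7.2), the range $\tau\le R$ contributes $O(\varepsilon^2)$. This proves (7.4) in case (c), uniformly in $T$. In case (d), for $R\le\tau\le cR^{12/11}\varepsilon^{-4/3}$,
$$
\varepsilon\,\Gamma_{1/4}(\tau)\lesssim c^{3/4}R^{-5/88}\log^{1/2}R,\qquad
\varepsilon\,\Gamma_0(\tau)\lesssim c^{1/2}R^{4/88}\log^{1/2}R .
$$
The sum over this range is geometric, so (7.4) holds again.

The quantity $Y$ is continuous in $T'$ and vanishes at $T'=0$. For small $c$, (7.3) and (7.4) therefore force $Y\lesssim1$. Then $I\lesssim c$, which closes the bootstrap and proves the theorem. ∎

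## References

1. T. Alazard, N. Burq, C. Zuily, *On the Cauchy problem for gravity water waves*, Invent. Math. 198 (2014), 71–163.
2. T. Alazard, J.-M. Delort, *Sobolev estimates for two dimensional gravity water waves*, Astérisque 374 (2015).
3. T. Alazard, G. Métivier, *Paralinearization of the Dirichlet to Neumann operator, and regularity of three-dimensional water waves*, Comm. Partial Differential Equations 34 (2009).
4. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
5. P. Germain, N. Masmoudi, J. Shatah, *Global solutions for the gravity water waves equation in dimension 3*, Ann. of Math. 175 (2012).
6. J. Hunter, M. Ifrim, D. Tataru, *Two dimensional water waves in holomorphic coordinates*, Comm. Math. Phys. 346 (2016).
7. M. Ifrim, B. Pineau, D. Tataru, *Rough global solutions for 3D gravity waves with nonlocalized data*, arXiv:2611.36584.
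8. D. Lannes, *The Water Waves Problem*, Math. Surveys Monogr. 188, AMS, 2013.
9. G. Métivier, *Para-differential Calculus and Applications to the Cauchy Problem for Nonlinear Systems*, Edizioni della Normale, 2008.
10. J. Shatah, *Normal forms and quadratic nonlinear Klein–Gordon equations*, Comm. Pure Appl. Math. 38 (1985).
11. J. Shatah, C. Zeng, *Geometry and a priori estimates for free boundary problems of the Euler equation*, Comm. Pure Appl. Math. 61 (2008).
12. S. Wu, *Well-posedness in Sobolev spaces of the full water wave problem in 3-D*, J. Amer. Math. Soc. 12 (1999), 445–495.
13. S. Wu, *Global wellposedness of the 3-D full water wave problem*, Invent. Math. 184 (2011), 125–220.
14. F. Zheng, *Long-term regularity of 3D gravity water waves*, Comm. Pure Appl. Math. 75 (2022); arXiv:1910.01912. Section numbers refer to the arXiv version.
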